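\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Orders of Automorphisms]{Orders of Automorphisms of Strongly Regular Graphs and Symmetric Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an automorphism of a nontrivial, nongraphic strongly regular graph on $n$ vertices. Babai proved that $\ord g \leq n^8$. We show that $\ord g \leq n$ for all large $n$, with equality only for Paley graphs of prime order. Moreover $g$ has a cycle of length $\ord g$, unless the graph or its complement is the line graph of a Steiner system or transversal design with lines of size $O(\sqrt{\log n/\log\log n})$, and this threshold is best possible. For nontrivial symmetric designs there are no exceptions of any size: every automorphism has a cycle whose length equals its order.
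\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Let $g$ be a permutation of a set of size $n$. A cycle of $g$ is called \emph{regular} if its length is equal to the order $\ord g$. A permutation with a regular cycle has order at most $n$, whereas in general the order can be as large as $\exp((1+o(1))\sqrt{n\log n})$, by a theorem of Landau. Permutations that preserve some structure tend to be much closer to the first extreme. For example, Horo\v{s}evski\u{\i}~\cite{Hor} proved that the order of an automorphism of a finite group never exceeds the order of the group. Following work of Siemons and Zalesskii~\cite{SZ}, it was shown by Giudici, Praeger, and Spiga~\cite{GPS} and Guest and Spiga~\cite{GS} that every element of a primitive permutation group has a regular cycle, except in certain groups built from the actions of symmetric groups on subsets. This last result depends on the classification of finite simple groups.

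The problem we consider is what remains true if we assume only combinatorial regularity. A graph on $n$ vertices is \emph{strongly regular} if it is $k$-regular, adjacent vertices have $\lambda$ common neighbours, and distinct nonadjacent vertices have $\mu$. It is \emph{trivial} if it or its complement is a disjoint union of cliques, and \emph{graphic} if it or its complement is the line graph of some $K_u$ or $K_{u,u}$. Large graphs of these two kinds have automorphisms of superpolynomial order. For all the others Babai~\cite{BabI} proved that
\[
  \ord g \leq n^8
\]
for every automorphism $g$. In the other direction, the Paley graph on a prime number $n$ of vertices has an automorphism of order $n$. In the sequel~\cite{BabII} Babai gives a bound $O(n)$ when the line graphs of certain geometries are excluded. For Latin squares and Steiner systems, bounds quadratic in the number of points are due to McKay, Wanless, and Zhang~\cite{MWZ} and to Babai and Seress~\cite{BS}. None of these results determines the maximum order or produces a regular cycle. Nor does the recent bound $n^{O(\log n)}$ of Dbouk, Germany, Mouawad, and Najem~\cite{DGMN} for the size of the whole automorphism group.

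There is a similar gap for designs. A \emph{symmetric $(v,k,\lambda)$ design} consists of $v$ points and $v$ blocks of size $k$, any two blocks sharing $\lambda$ points. It is \emph{nontrivial} if $1<k<v-1$. Feit~\cite{Feit} proved that a nonidentity automorphism of such a design fixes at most $v/2$ points, and by~\cite{BS} this implies $\ord g\leq v^2$. We know of no better general bound in the literature. Singer cycles have order $v$.

In this paper we close both gaps. We show that
\begin{equation}\label{eq:design}
  \ord g\leq v
\end{equation}
for every nontrivial symmetric design, and that
\begin{equation}\label{eq:graph}
  \ord g\leq n
\end{equation}
for every sufficiently large nontrivial, nongraphic strongly regular graph.

The reason for \eqref{eq:design} is that $g$ always has a regular cycle. For graphs this is not quite true, and to describe the exceptions we need one more definition. By a \emph{geometry with line size $m\geq2$} we mean a set of points, together with a family of $m$-subsets called lines, of one of the following two kinds.
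\begin{itemize}
\item In a \emph{Steiner system}, any two points lie on exactly one line.
\item In a \emph{transversal design}, the points are divided into $m$ classes of equal size $u$, each line meets each class once, and any two points in different classes lie on exactly one line.
\end{itemize}
The \emph{line graph} of a geometry has the lines as vertices, two lines being adjacent if they meet. It is strongly regular. We prove that, up to complementation, the only large nontrivial strongly regular graphs in which an automorphism can lack a regular cycle are line graphs of geometries with
\[
  m = O\bigl(\sqrt{\log n/\log\log n}\bigr),
\]
and we construct examples in which $m$ has this order of magnitude.

\subsection{Counting fixed points}\label{sec:fixed}
Earlier work relies on upper bounds for the number of fixed points, used in one of two ways. It is worth explaining why neither is enough here.

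The first is the lemma of Babai and Seress~\cite{BS}: if no nonidentity power of $g$ fixes more than $\alpha n$ points, then $\ord g\leq n^{1/(1-\alpha)}$. For $\alpha>0$ this bound always exceeds $n$. In the symplectic graphs over $\F_2$, and in the designs formed by the hyperplanes of binary projective spaces, a transvection fixes about half of the points, and the bound is about $n^2$.

The second is the union bound. For each prime $p$ dividing $\ord g$, let $F_p$ be the set of fixed points of the subgroup of $\langle g\rangle$ of order $p$. A point lies in a regular cycle if and only if it lies in none of the sets $F_p$. Hence there is a regular cycle whenever $\sum_p|F_p|<n$ (see \cite[Lemma~2.4]{GPS}).

This condition can fail badly. Let $T$ be a finite set of primes congruent to $3$ modulo $4$, and form the Kronecker product of the normalized Paley--Hadamard matrices of orders $p+1$, $p\in T$. Deleting the first row and column leaves a symmetric design with $v+1=\prod_{p\in T}(p+1)$. The translations of the fields $\F_p$ generate a cyclic group of automorphisms of order $\prod_{p\in T} p$, and
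\[
  |F_p| = \frac{v+1}{p+1}-1.
\]
Thus $\sum_p |F_p|/v$ can be arbitrarily large.

\subsection{Sieving by the primes dividing the order}
In the last example the sets $F_p$ fail to cover the points for the same reason that the multiples of finitely many primes fail to cover the integers. Our proof rests on the observation that one half of this analogy holds in general. If any point survives the removal of the sets $F_p$ with $p\in T$, then the proportion of survivors is at least about $\prod_{p\in T}(1-1/p)$. We prove this by comparing a submatrix of the incidence or adjacency matrix with the spectrum of the whole matrix, in the spirit of eigenvalue interlacing (see Haemers~\cite{Hae}). For graphs the error term is small unless the graph or its complement has smallest eigenvalue $-n^{o(1)}$, and such graphs were classified by Neumaier~\cite{Neu}. We assume no transitivity, and we make no use of the classification of finite simple groups.

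\section{Automorphisms Without Regular Cycles}

We start with the exceptional graphs. That automorphisms of finite groups need not have regular cycles was observed in~\cite{Hor}, and the following examples are of a similar nature.

\begin{theorem}\label{thm:example}
There is a constant $c>0$ with the following property. For every $m\geq3$ there is a transversal design with line size $m$ whose line graph is nontrivial and nongraphic, has an automorphism with no regular cycle, and has $n$ vertices, where
\[
  m\geq c\sqrt{\log n/\log\log n}.
\]
\end{theorem}

\begin{proof}
Choose a prime $\ell$ with $m\leq \ell<2m$, and put $V=\F_\ell^3$ and $t=\ell^2+\ell+1$. Let $f_1,\dots,f_t$ be linear functionals whose kernels are the $t$ two-dimensional subspaces of $V$. Let $p_1,\dots,p_t$ be the first $t$ primes that are at least $m$, and let $Z=\prod_j\F_{p_j}$. The classes of the design will be copies of $V\times Z$, indexed by $I=\{0,\dots,m-1\}$. Let $g$ act on each class by
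\[
  (w,z)\mapsto (w,z+\epsilon(w)),
\]
where $\epsilon_j(w)=0$ if $f_j(w)=0$ and $\epsilon_j(w)=1$ otherwise. Then $\ord g=p_1\cdots p_t$.

Fix $x,y\in V$ and an index $j$. We claim that there are nonzero elements $c_{ij}=c_{ij}(x,y)$ of $\F_{p_j}$ such that $c_{ij}\epsilon_j(x+iy)$ is an affine function of $i\in I$ modulo $p_j$. Indeed, the set of $i\in I$ with $f_j(x+iy)=0$ is empty, or all of $I$, or a single element $i_0$.
\begin{itemize}
\item In the first two cases take $c_{ij}=1$ for all $i$. The function is constant.
\item In the third case take $c_{ij}=i-i_0$ for $i\neq i_0$, and $c_{i_0j}=1$. The function is $i-i_0$.
\end{itemize}

For $x,y\in V$ and $a,b\in Z$, define the line $L(x,y,a,b)$ by declaring its point in class $i$ to be
\[
  \Bigl(x+iy,\ \Bigl(\frac{a_j+ib_j}{c_{ij}(x,y)}\Bigr)_{j=1}^t\Bigr).
\]
Two points in different classes determine first $(x,y)$ and then $(a,b)$ uniquely, so this is a transversal design with classes of size $u=\ell^3p_1\cdots p_t$. By the claim, $g$ maps $L(x,y,a,b)$ to a line $L(x,y,a',b')$. Every point is the intersection of two lines, so $g$ has the same order on lines as on points.

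For any $x,y\in V$ there is a $j$ with $f_j(x)=f_j(y)=0$. The subgroup of $\langle g\rangle$ of order $p_j$ then fixes every point of $L(x,y,a,b)$. Hence no line lies in a regular cycle.

The line graph has $n=u^2$ vertices, and its eigenvalues other than the degree are $u-m$ and $-m$. Both it and its complement are connected and have smallest eigenvalue at most $-3$, so it is neither trivial nor graphic. Finally, each $p_j$ is at most $m^{O(1)}$, so $m\leq\log n=O(m^2\log m)$. Therefore $\log n=O(m^2\log\log n)$.
\end{proof}

\section{Main Theorem and Outline of the Proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following statements hold.
\begin{enumerate}
\item Every automorphism of a nontrivial symmetric design has a regular cycle on the points.
\item Let $\Gamma$ be a nontrivial strongly regular graph on $n\geq n_0$ vertices, and let $g$ be an automorphism of $\Gamma$ with no regular cycle. Then $\Gamma$ or its complement is the line graph of a geometry with line size
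\[
  m\leq 7\sqrt{\log n/\log\log n}.
\]
\item If in addition $\Gamma$ is not graphic, then $\ord g<n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:example} shows that part (2) is sharp apart from the constant $7$. The bounds announced in the introduction follow at once.

\begin{corollary}\label{cor:main}
An automorphism of a nontrivial symmetric design on $v$ points has order at most $v$. An automorphism of a nontrivial, nongraphic strongly regular graph on $n\geq n_0$ vertices has order at most $n$, and the graphs for which this bound is attained are exactly the Paley graphs of prime order.
\end{corollary}

\begin{proof}
A regular cycle is no longer than the set being permuted, so the two bounds follow from parts (1) and (3). If $\ord g=n$, then $g$ has a regular cycle by part (3), so $g$ is an $n$-cycle and the graph is a circulant. The nontrivial strongly regular circulants are exactly the Paley graphs of prime order~\cite{BM,Ma}.
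\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:main}. Suppose that the sets $F_{p_1},\dots,F_{p_t}$ cover all the points, where $p_1<\dots<p_t$, and that none of them is redundant. Some point lies outside the first $t-1$ sets. The functions that sum to zero on every orbit of each of the corresponding $t-1$ subgroups form a space of large dimension, and they all vanish on these $t-1$ sets. The adjacency matrix preserves this space, so a large part of its spectrum is carried by the submatrix indexed by the surviving points. The entries of the matrix are only zeros and ones, so this submatrix cannot be small. The calculation shows that the proportion of survivors is at least about $\prod_{i<t}(1-1/p_i)\geq 1/t$. The same calculation for a single prime shows that $F_{p_t}$ has density at most about $1/p_t\leq 1/(2t-1)$, so it cannot contain all the survivors.

For designs the error terms can be controlled exactly. For graphs we lose a factor of about $2^t$, which is $n^{o(1)}$ because some cycle length is divisible by $t-1$ distinct primes. Part (3) is a separate argument about the points of the geometry.

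\section{Proof of Theorem~\ref{thm:main}, part (1)}

We begin with two lemmas that will also be needed for graphs. Let $g$ be a permutation of a finite nonempty set $\Omega$. For a prime $p$ dividing $\ord g$, let $H_p$ be the subgroup of $\langle g\rangle$ of order $p$, and let $F_p$ be its set of fixed points. The letter $T$ always denotes a nonempty set of such primes. Put
\[
  X_T=\Omega\setminus\bigcup_{p\in T}F_p,\qquad
  \xi_T=\frac{|X_T|}{|\Omega|},\qquad
  \varphi_T=\prod_{p\in T}\Bigl(1-\frac1p\Bigr).
\]
Regarding permutations as operators on $\R^\Omega$, define
\[
  \Pi_T=\prod_{p\in T}\Bigl(I-\frac1p\sum_{h\in H_p}h\Bigr).
\]
This is a product of commuting orthogonal projections, so it is the orthogonal projection onto a subspace $W_T$. We write $\one$ and $J$ for the all-ones vector and matrix, and $\one_Y$ for the indicator vector of a set $Y$.

\begin{lemma}\label{lem:space}
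Every vector in $W_T$ is supported on $X_T$ and orthogonal to $\one$, and
\[
  \dim W_T=\varphi_T|X_T|.
\]
Moreover $|\tr(\Pi_TA)|\leq 2^{|T|}|X_T|$ for every $\Omega\times\Omega$ matrix $A$ with entries in $\{0,1\}$.
\end{lemma}

\begin{proof}
The factor of $\Pi_T$ corresponding to $p$ annihilates $\one$, and it annihilates $\one_{\{y\}}$ for each $y\in F_p$. Since $\Pi_T$ is symmetric, this gives the first two assertions.

If $y\in X_T$, then $y$ has trivial stabilizer in $\prod_{p\in T}H_p$. Expanding the product, we see that the column of $\Pi_T$ indexed by $y$ has diagonal entry $\varphi_T$, and that the absolute values of its entries sum to $\prod_{p\in T}2(1-1/p)\leq2^{|T|}$. All other columns vanish. The formula for $\dim W_T=\tr\Pi_T$ and the bound for $\tr(\Pi_TA)$ follow.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $g$ has no regular cycle. Then there is an integer $t\geq2$ with the following properties.
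\begin{enumerate}
\item[(a)] The set $\Omega$ is covered by $t$ of the sets $F_p$.
\item[(b)] Some $F_p$ has at least $3\cdot5\cdots(2t-1)$ elements.
\item[(c)] There are sets of primes $T$ and $T'$, of sizes $t-1$ and $1$, such that $X_T$ and $X_{T'}$ are nonempty and disjoint, and
\[
  \varphi_T+\varphi_{T'}\geq1+\frac{t-1}{t(2t-1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every point has a nontrivial stabilizer in $\langle g\rangle$, so the sets $F_p$ cover $\Omega$. Let $F_{p_1},\dots,F_{p_t}$ be a minimal subcover, with $p_1<\dots<p_t$. No $F_p$ is all of $\Omega$, so $t\geq2$. Note that $p_i\geq i+1$ and $p_i\geq 2i-1$ for all $i$.

By minimality some point of $F_{p_1}$ lies in none of the other $t-1$ sets. Its cycle is contained in $F_{p_1}$ and has length divisible by $p_2\cdots p_t$. This proves (b).

For (c), take $T=\{p_1,\dots,p_{t-1}\}$ and $T'=\{p_t\}$. The sets $X_T$ and $X_{T'}$ are nonempty by minimality, and disjoint because we have a cover. Finally
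\[
  \varphi_T\geq\prod_{i=1}^{t-1}\frac{i}{i+1}=\frac1t,
  \qquad
  \varphi_{T'}\geq1-\frac1{2t-1}.\qedhere
\]
\end{proof}

Now let $g$ be an automorphism of a nontrivial symmetric $(v,k,\lambda)$ design, and let $\Omega$ be the set of points. Replacing the blocks by their complements if necessary, we assume that $k\leq v/2$. Put
\[
  s=\sqrt{k-\lambda},\qquad \beta=\frac{k+s}{v},\qquad \eta=\frac{\max(0,1-2\beta)}{s}.
\]
Then $1\leq s<k$ and $0\leq\eta<1$. Let $A$ be the incidence matrix, with rows indexed by blocks. We recall the standard identities
\[
  A^{\top}A=s^2I+\lambda J,\qquad AJ=JA=kJ,
\]
\[
  \lambda v=k^2-s^2,\qquad k(v-k)=s^2(v-1).
\]
They show that $U=A-\beta J$ satisfies $U^\top U=s^2I$ and $U\one=U^\top\one=-s\one$. In particular $A/s$ maps $\one^\perp$ isometrically onto $\one^\perp$. Hence, if $Y$ is a set of $yv$ points and $Y^*$ is a set of $y^*v$ blocks, then
\begin{equation}\label{eq:mixing}
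  \bigl|\one_{Y^*}^\top A\one_Y-kyy^*v\bigr|\leq sv\sqrt{y(1-y)y^*(1-y^*)}.
\end{equation}
Every entry $z$ of $U$ is $1-\beta$ or $-\beta$, and so satisfies
\begin{equation}\label{eq:entry}
  z^2=(1-2\beta)z+\beta(1-\beta).
\end{equation}
Summing this over a column gives
\begin{equation}\label{eq:column}
  \beta(1-\beta)v=s^2+(1-2\beta)s.
\end{equation}

Write $X_T^*$ and $W_T^*$ for the analogues of $X_T$ and $W_T$ in the action on blocks. The matrix $U$ is invertible and intertwines the two actions of $g$, so $UW_T=W_T^*$. By Lemma~\ref{lem:space} it follows that $|X_T^*|=|X_T|$.

The next bound is classical (see \cite{Feit} and \cite[Corollary~3.7]{Lan}), but the proof is short enough to include.

\begin{lemma}\label{lem:feit}
We have $|F_p|\leq\beta v$ for every prime $p$ dividing $\ord g$.
\end{lemma}

\begin{proof}
Let $|F_p|=yv$, so that $y<1$ and $H_p$ moves exactly $(1-y)v$ blocks. A moved block contains at most $\lambda$ points of $F_p$, since these points also lie in its images. By \eqref{eq:mixing}, the number of incidences between $F_p$ and the moved blocks is at least $(k-s)y(1-y)v$. Hence $y\leq\lambda/(k-s)=\beta$.
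\end{proof}

\begin{proposition}\label{prop:design}
If $X_T$ is nonempty, then $\varphi_T\leq\xi_T+\eta(1-\xi_T)$.
\end{proposition}

\begin{proof}
We drop the subscript $T$ and write $x=|X|=\xi v$. Let $B$ be the $X^*\times X$ submatrix of $U$. If $w\in W$, then $w$ is supported on $X$ and $Uw$ is supported on $X^*$, so $\|Bw\|=s\|w\|$. Summing over an orthonormal basis of $W$, we find that the squares of the entries of $B$ sum to at least $s^2\varphi x$.

Suppose first that $\beta\leq1/2$. By \eqref{eq:mixing}, the entries of $B$ sum to at most
\[
  k\xi x+s(1-\xi)x-\beta x^2=s(1-2\xi)x.
\]
Using \eqref{eq:entry} and then \eqref{eq:column}, we obtain
\[
  s^2\varphi\leq(1-2\beta)s(1-2\xi)+\beta(1-\beta)v\xi
  =s^2\xi+(1-2\beta)s(1-\xi),
\]
which is the required inequality.

Now suppose that $\beta>1/2$. Then $0\leq v-2k<2s$. Since $(v-2k)^2=v^2-4s^2(v-1)$, it follows that $v<4s^2$. The matrix $A-\frac12J$ agrees with $U$ on $W$ and has entries $\pm\frac12$, so the argument of the first paragraph gives $s^2\varphi x\leq x^2/4$. Hence $\varphi\leq\xi v/(4s^2)\leq\xi$.
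\end{proof}

We can now prove part (1). Suppose that $g$ has no regular cycle, and take $t$, $T$, $T'$ from Lemma~\ref{lem:cover}. Since $\xi_T+\xi_{T'}\leq1$, Proposition~\ref{prop:design} gives
\[
  \varphi_T+\varphi_{T'}\leq(1-\eta)(\xi_T+\xi_{T'})+2\eta\leq1+\eta.
\]
Therefore
\[
  \eta\geq\frac{t-1}{t(2t-1)}>0,
\]
and in particular $\beta<1/2$. On the other hand $\beta\geq1/t$, by Lemma~\ref{lem:cover}(a) and Lemma~\ref{lem:feit}. Thus $t\geq3$, and
\[
  s=\frac{1-2\beta}{\eta}\leq\frac{(t-2)(2t-1)}{t-1}<2t-3.
\]
By Lemma~\ref{lem:cover}(b), Lemma~\ref{lem:feit}, and \eqref{eq:column},
\[
  3\cdot5\cdots(2t-1)\leq\beta v=\frac{s^2-s}{1-\beta}+2s\leq2s^2.
\]
If $t=3$, then $s\leq5/2$ and this says that $15\leq25/2$. If $t\geq4$, then the left side is at least $3(2t-3)(2t-1)$, while the right side is less than $2(2t-3)^2$. In both cases we have a contradiction, and part (1) is proved.

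\section{Proof of Theorem~\ref{thm:main}, part (2)}\label{sec:graphs}

Let $\Gamma$ be a nontrivial strongly regular graph with vertex set $\Omega$, parameters $(n,k,\lambda,\mu)$, and adjacency matrix $A$. We use the following standard facts (see~\cite{BvM}). On $\one^\perp$ we have
\begin{equation}\label{eq:srg}
  A^2=(k-\mu)I+(\lambda-\mu)A,
\end{equation}
and the eigenvalues of $A$ on this space are numbers $r>0$ and $-m<-1$ satisfying
\[
  r-m=\lambda-\mu,\qquad rm=k-\mu,\qquad \mu n=(k-r)(k+m).
\]
The complement of $\Gamma$ has smallest eigenvalue $-(r+1)$. Either $m$ is an integer or $m=(1+\sqrt n)/2$. Put $\theta=\max(r,m)$, and let $g$ be an automorphism of $\Gamma$.

\begin{proposition}\label{prop:graph}
If $k\leq n/2$ and $X_T$ is nonempty, then
\[
  \varphi_T\leq\xi_T+2^{|T|+2}\theta/k.
\]
\end{proposition}

\begin{proof}
Again we drop the subscript and write $x=|X|$. Put $\rho=k/n$ and $S=A-\rho J$, and let $\Sigma$ be the sum of the squares of the entries of the $X\times X$ submatrix of $S$. The entries $z$ of $S$ satisfy $z^2=(1-2\rho)z+\rho(1-\rho)$, and $S$ has operator norm $\theta$. Hence
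\[
  \Sigma=(1-2\rho)\one_X^\top S\one_X+\rho(1-\rho)x^2\leq\theta x+k(1-\rho)\xi x.
\]

For a lower bound, note that $A$ commutes with $\Pi$. So if $w\in W$, then $Sw=Aw$ lies in $W$ and is supported on $X$. Summing $\|Aw\|^2$ over an orthonormal basis of $W$, and using \eqref{eq:srg} and Lemma~\ref{lem:space}, we get
\[
  \Sigma\geq\tr(\Pi A^2)=(k-\mu)\varphi x+(r-m)\tr(\Pi A)\geq(k-\mu)\varphi x-2^{|T|}\theta x.
\]
Moreover $\mu=\rho k-\rho(r-m)-rm/n\leq\rho k+\theta/2$. Comparing the two bounds for $\Sigma$ therefore gives
\[
  k(1-\rho)(\varphi-\xi)\leq\bigl(2^{|T|}+\tfrac32\bigr)\theta\leq2^{|T|+1}\theta,
\]
and the result follows because $1-\rho\geq1/2$.
\end{proof}

To deal with the graphs for which $\theta/k$ is not small we need Neumaier's theorem, which we quote in a slightly weakened form.

\begin{theorem}[Neumaier~\cite{Neu}; see also {\cite[Chapter~8]{BvM}}]\label{thm:neumaier}
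If $m$ is an integer, then $\mu\leq m^3(2m-3)$. If moreover $r>m^2(\mu+1)$, then $\Gamma$ is the line graph of a geometry with line size $m$.
\end{theorem}

We have $k=\mu+rm$, and $n\leq k^2+1$ because $\Gamma$ has diameter $2$. It follows that, whether or not $m$ is an integer, either $n=O(m^{14})$ or $\Gamma$ is the line graph of a geometry with line size $m$.

For the rest of the proof of Theorem~\ref{thm:main}, suppose that $n$ is large and that $g$ has no regular cycle. Take $t$, $T$, $T'$ from Lemma~\ref{lem:cover}. By property (b) we have $t!\leq n$, so
\begin{equation}\label{eq:t}
  t\leq(1+o(1))\frac{\log n}{\log\log n}.
\end{equation}
Passing to the complement if necessary, assume for the moment that $k\leq n/2$. By property (c) and Proposition~\ref{prop:graph},
\[
  \frac1{3t}\leq\varphi_T+\varphi_{T'}-1\leq(2^{t+1}+8)\frac\theta k\leq2^{t+2}\frac\theta k.
\]
Hence
\[
  \min(r,m)=\frac{k-\mu}{\theta}\leq3t\,2^{t+2}=n^{o(1)}.
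\]
So either $\Gamma$ or its complement has smallest eigenvalue $-n^{o(1)}$. We now drop the assumption on $k$, and assume instead that $m=n^{o(1)}$. By Theorem~\ref{thm:neumaier} and the remark following it, $\Gamma$ is the line graph of a geometry with line size $m$. It remains to bound $m$.

Let $v$ be the number of points of the geometry and $R$ the number of lines through each point. Then $v=(m-1)R+1$ for a Steiner system, $v=mR$ for a transversal design, and $n=vR/m$ in both cases. Thus
\[
  R^2/2\leq n\leq R^2,\qquad v=n^{1/2+o(1)}.
\]

We recall why $g$ acts on the points. Consider a family of pairwise intersecting lines with no common point. At most $m$ of them pass through any given point, since they meet a line missing that point in distinct points. So the family has at most $m(m-1)+1<R$ members. The cliques of size $R$ in $\Gamma$ are therefore exactly the pencils of lines through a point. Hence $g$ is induced by an automorphism of the geometry, which has the same order on points as on lines.

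Let $h$ be a nonidentity power of $g$, and let $y$ be a point moved by $h$. A line containing two fixed points of $h$ is $h$-invariant. At most one line through $y$ is $h$-invariant, since such a line must contain $h(y)$. Therefore
\begin{equation}\label{eq:collinear}
  \text{at most $R+m$ fixed points of $h$ are collinear with $y$.}
\end{equation}
Fewer than $R$ points are not collinear with $y$, so $h$ fixes at most $3R$ points. The number of lines that $h$ fixes pointwise is then at most
\[
  \frac{(3R)^2}{m(m-1)}\leq\frac{36n}{m^2}.
\]
Any other $h$-invariant line joins a moved point to its image, so there are at most $v\leq n/m^2$ of these.

We conclude that $|F_p|\leq37n/m^2$ for every $p$. By Lemma~\ref{lem:cover}(a) we get $m^2\leq37t$, and part (2) follows from \eqref{eq:t}.

\section{Proof of Theorem~\ref{thm:main}, part (3)}

The following is the lemma of Babai and Seress~\cite{BS}, with an entropy term retained. We write $\Lambda$ for the von Mangoldt function. The \emph{entropy} of a partition whose parts have densities $a_1,a_2,\dots$ is $-\sum_i a_i\log a_i$.

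\begin{lemma}\label{lem:entropy}
Let $g_0$ be a permutation of order $N_0$ of a set of size $v$. For each prime power $q>1$ dividing $N_0$, let $\Phi_q$ be the set of fixed points of the subgroup of $\langle g_0\rangle$ of order $q$, and let $\alpha_q=|\Phi_q|/v$. If some partition into $g_0$-invariant sets has entropy $E$, then
\[
  \sum_{q\mid N_0}\Lambda(q)(1-\alpha_q)\leq\log v-E.
\]
\end{lemma}

\begin{proof}
If the stabilizer of a point $y$ has order $d$, then $y\in\Phi_q$ exactly when $q\mid d$. So the length $N_0/d$ of the cycle through $y$ satisfies
\begin{equation}\label{eq:length}
  \log(N_0/d)=\sum_{q\mid N_0,\ y\notin\Phi_q}\Lambda(q).
\end{equation}
This length is at most the size of the part containing $y$. Now average over $y$.
\end{proof}

We keep the notation from the end of Section~\ref{sec:graphs}. The line graphs of geometries with $m=2$ are graphic, so now $m\geq3$. For a Steiner system put $g_0=g$. For a transversal design, $g$ permutes the classes, and we let $g_0$ be the least positive power of $g$ that preserves every class. We apply Lemma~\ref{lem:entropy} to the action of $g_0$ on points. Note that $\ord g\leq m!\,N_0=n^{o(1)}N_0$ by part (2), and that $\ord g\leq3N_0$ if $m=3$.

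First we bound the densities $\alpha_q$.
\begin{itemize}
\item In a Steiner system, \eqref{eq:collinear} gives $\alpha_q\leq1/(m-1)+o(1)$. If $m=3$, then $\Phi_q$ is a \emph{subsystem}: it contains the line through any two of its points. A proper subsystem of a triple system contains fewer than half of the points, as one sees by joining it to an outside point. So in this case $\alpha_q<1/2$.
\item In a transversal design, if $\Phi_q$ lies within one class then $\alpha_q\leq1/m$. Suppose it does not. A line through two points of $\Phi_q$ lies in $\Phi_q$, so $\Phi_q$ meets every class. Projecting from one class to another through a fixed point in a third class shows that $\Phi_q$ has the same density $\alpha_q$ in each class. The $R$ lines through a point outside $\Phi_q$ contain at most one point of $\Phi_q$ each, so $(m-1)\alpha_qR\leq R$. In either case $\alpha_q\leq1/(m-1)$.
\end{itemize}

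Call $\Phi_q$ \emph{heavy} if $\alpha_q>4/9$. If there is no heavy set, then Lemma~\ref{lem:entropy} with $E=0$ gives $N_0\leq v^{9/5}$, so $\ord g\leq n^{9/10+o(1)}<n$.

We may therefore assume that there is a heavy set $\Phi$, of density $a$. This forces $m=3$. Then $\alpha_q\leq1/2$ for all $q$, and Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:square}
  N_0\leq v^2e^{-2E}
\end{equation}
for every invariant partition. Let $H(z)=-z\log z-(1-z)\log(1-z)$. By concavity, $H(z)\geq2z\log2$ for $0\leq z\leq1/2$. There are three cases.

\smallskip
\emph{Case 1: the geometry is a transversal design.} Since $a>1/3$, the set $\Phi$ has density $a$ in each of the three classes. The resulting partition into six parts has entropy
\[
  E=\log3+H(a)\geq\log3+\tfrac89\log2.
\]
As $v^2=9n$, \eqref{eq:square} gives $\ord g\leq3N_0\leq3\cdot2^{-16/9}n<n$.

\smallskip
\emph{Case 2: the geometry is a Steiner system, and every heavy set equals $\Phi$.} Let $L$ be the sum of $\Lambda(q)$ over those $q$ with $\Phi_q=\Phi$. Applying \eqref{eq:length} to a point outside $\Phi$ shows that $L\leq\log v$. By Lemma~\ref{lem:entropy},
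\[
  \tfrac12L+\tfrac59(\log N_0-L)\leq\log v.
\]
Hence $\ord g=N_0\leq v^{19/10}<n$.

\smallskip
\emph{Case 3: the geometry is a Steiner system with a second heavy set $\Phi'\neq\Phi$.} Let $b$ and $c$ be the densities of $\Phi'$ and $\Phi\cap\Phi'$. Neither of the subsystems $\Phi$ and $\Phi'$ contains the other, because each is more than half the size of the other. So $\Phi\cap\Phi'$ is a proper subsystem of $\Phi'$, and $c\leq b/2$.

Fix $y\in\Phi\setminus\Phi'$. As $z$ runs over $\Phi'\setminus\Phi$, the third points of the lines $yz$ are distinct and lie outside $\Phi\cup\Phi'$. Hence $b-c\leq(1-a)/2$. The partition into $\Phi$, $\Phi'\setminus\Phi$, and the remaining points therefore has entropy
\[
  E=H(a)+(1-a)H\Bigl(\frac{b-c}{1-a}\Bigr)\geq(2a+2(b-c))\log2\geq(2a+b)\log 2\geq\tfrac43\log2.
\]
Since $2^{8/3}>6$ and $v$ is large, \eqref{eq:square} gives
\[
  \ord g\leq2^{-8/3}v^2<\frac{v(v-1)}6=n.
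\]

In every case $\ord g<n$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}

We have determined the largest possible order of an automorphism for all nontrivial symmetric designs, and for all but finitely many nontrivial, nongraphic strongly regular graphs. We end with some consequences of the proofs and some questions that they leave open.

\begin{enumerate}
\item The constant $n_0$ is effective, but our argument makes it very large. Does the bound in Corollary~\ref{cor:main} hold for every $n$? The directed analogue does: the adjacency matrix of a doubly regular tournament on at least $7$ vertices is the incidence matrix of a nontrivial symmetric design, so part (1) of Theorem~\ref{thm:main} applies.

\item Let $g$ be an automorphism of order $N$ of a nontrivial symmetric design. Now that we know a regular cycle exists, Proposition~\ref{prop:design} shows that the proportion of points lying in regular cycles is at least
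\[
  \prod_{p\mid N}\Bigl(1-\frac1p\Bigr)-\frac1{\sqrt{k-\lambda}}.
\]
In the example of Section~\ref{sec:fixed} there is exactly one regular cycle, and its density is within a constant factor of this product. In particular the proportion is not bounded away from zero.

\item By Proposition~\ref{prop:graph}, an automorphism of prime order $p$ of a nontrivial strongly regular graph with $k\leq n/2$ fixes at most $(1/p+8\theta/k)n$ vertices. This may be compared with the theorem of Burness and Guralnick~\cite{BG} that an element of order $p$ in a primitive group fixes at most a proportion $1/(p+1)$ of the points, with listed exceptions.

\item Babai~\cite{BabII} proposed extending the study of automorphisms of strongly regular graphs to primitive coherent configurations. Which of these admit an automorphism with no regular cycle? The case of distance-regular graphs of diameter at least three seems a natural next step.
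\end{enumerate}

\end{document}
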